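\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\la{\langle}
\def\ra{\rangle}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\ba{{\bf a}}
\def\bk{{\bf k}}
\def\bfe{{\bf e}}
\def\mass{{\bf m}}
\def\eps{\varepsilon}
\def\Var{{\rm Var}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A sharp criterion for the existence of Burnett coefficients
in the periodic Lorentz gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Burnett coefficients of a periodic Lorentz gas with finite horizon are
known to exist when the scatterers have positive curvature. We treat smooth
planar convex scatterers whose curvature may vanish to any finite order, in
particular analytic ones. The outcome is decided by the periodic orbits that
reflect only at flat points, which we assume not to graze a scatterer. The
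super-Burnett coefficient exists if and only if none of these orbits drifts
through the lattice. If such orbits are present but none drifts, the first
divergent coefficient has order six or eight, according to their flatness.
If there are none, all coefficients exist and the Burnett series converges.
All four cases occur.
\end{abstract}

\section{Introduction}

A cloud of independent particles spreading among fixed scatterers obeys the
diffusion equation on large scales. On smaller scales one adds higher
derivatives of the density, so that a mode $\exp(st+i\bk\cdot{\bf r})$ has
\begin{equation}\label{disp}
s(\bk)=-B^{(2)}(\bk)+B^{(4)}(\bk)-B^{(6)}(\bk)+\cdots,
\end{equation}
where $B^{(m)}$ is a homogeneous polynomial of degree $m$. The first term is
given by the diffusion tensor. The others are the Burnett coefficients, and
$B^{(4)}$ is also called the super-Burnett coefficient. Microscopically,
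$B^{(m)}$ is the growth rate of a cumulant. It is finite only if moments of
size $t^{m/2}$ cancel down to size $t$, so it detects slow relaxation that
leaves diffusion normal.

Chernov and Dettmann~\cite{CD} proved that $B^{(4)}$ exists in the periodic
Lorentz gas with finite horizon. They raised the questions of the higher
coefficients and of the convergence of (\ref{disp}). Dettmann~\cite{D}
obtained all orders and conjectured convergence for small $\bk$. In the plane
this follows from the spectral gap of the transfer operator~\cite{Y,DZ},
which also yields expansions of correlations to all orders~\cite{DNP}. For
the present state of the theory in higher dimensions see~\cite{CCL}.

These results all rest on the curvature of the scatterers being positive.
An analytic convex curve, such as $x^4+y^4=1$, can have flat points. Chernov
and Zhang~\cite{CZ} studied a table in which an orbit of period two joins two
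flat points. They estimated the time spent near this orbit, obtained a
polynomial bound on correlations, and remarked that mixing is exponential
when no periodic orbit is confined to flat points. Flat points on the edge of
an infinite corridor are treated in~\cite{Z}. In random walks with power law
flight times, normal diffusion can coexist with anomalous higher
moments~\cite{GCK}. We know of no earlier result on Burnett coefficients of
billiards with flat points.

Here we find exactly how far the expansion (\ref{disp}) can be continued in
such a gas. Call a periodic orbit parabolic if it reflects only at flat
points. In the plane it either closes up or drifts to infinity. The result,
Theorem~\ref{main} below, is the following table.
\begin{center}
\begin{tabular}{l|l|l}
parabolic orbits & coefficients that exist & next coefficient\\ \hline
none & all, and (\ref{disp}) converges & \\
all closed and quartic & $B^{(2)},B^{(4)},B^{(6)}$ & $B^{(8)}=+\infty$\\
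all closed, not all quartic & $B^{(2)},B^{(4)}$ & $B^{(6)}=-\infty$\\
at least one drifting & $B^{(2)}$ & $B^{(4)}=+\infty$
\end{tabular}
\end{center}
An orbit is quartic if at one of its reflection points the boundary looks
like $y=x^4$. Thus the planar theorem of~\cite{CD} becomes a necessary and
sufficient condition, and $B^{(4)}$ survives closed orbits of any finite
flatness. Also, existence up to order eight forces existence at all orders
and convergence of the series. The first row is new only when flat points are
present. We work in two dimensions, and we do not treat parabolic orbits that
graze a scatterer.

\section{The Burnett coefficients}

A particle moves with unit speed in the plane and is reflected by a periodic
array of disjoint compact convex scatterers, finitely many per cell. We
assume:
\begin{itemize}
\item[(H1)] The boundaries are $C^\infty$ and their curvature $K\ge0$ has
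only zeros of finite order.
\item[(H2)] Every straight line meets the interior of a scatterer.
\end{itemize}
There are then finitely many flat points per cell. At each of them $K$
vanishes to order $\beta-2$ for some $\beta\in\{4,6,\ldots\}$. A periodic
orbit on the torus is {\em parabolic} if all its transversal collisions are at
flat points. Only finitely many free segments join flat points, so there are
finitely many parabolic orbits. Our last assumption is:
\begin{itemize}
\item[(H3)] Parabolic orbits have no tangential collisions.
\end{itemize}
A parabolic orbit $\gamma$ is {\em closed} if its lift to the plane is
periodic, and {\em drifting} otherwise. Let $\beta_\gamma$ be the least $\beta$
along it, and put
\begin{equation}\label{kappa}
\alpha_\gamma=\frac{2\beta_\gamma}{\beta_\gamma-2},\qquad
\kappa=\min\Bigl(\min_{\gamma\ {\rm closed}}\alpha_\gamma,\
\min_{\gamma\ {\rm drifting}}\frac{\alpha_\gamma}{2}\Bigr),
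\end{equation}
with $\kappa=\infty$ if there are no parabolic orbits. The possible values of
$\alpha_\gamma$ are $4,3,8/3,\ldots$, all greater than $2$. The four rows of
the table correspond to $\kappa=\infty$, $\kappa=4$, $2<\kappa\le3$ and
$1<\kappa\le2$.

Let $M$ be the collision space on the torus, with arc length $r$ and angle of
reflection $\vartheta$ as coordinates. The billiard map $\Phi$ preserves the
probability measure $d\mu={\rm const}\cdot\cos\vartheta\,dr\,d\vartheta$, whose
averages we write $\la\cdot\ra$. Let $T\in[T_{\min},T_{\max}]$ be the duration
of the next flight, let $\ba$ be its lattice displacement, and put
$S_Nf=\sum_{j=0}^{N-1}f\circ\Phi^j$. Following Gaspard~\cite{G}, define the
dispersion relation after $N$ collisions, for small $\bk$, by
\begin{equation}\label{def}
\bigl\la\exp(i\bk\cdot S_N\ba-s_N(\bk)S_NT)\bigr\ra=1,\qquad
s_N(\bk)=\sum_{m\ge2}i^mB_N^{(m)}(\bk).
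\end{equation}
Time reversal changes the sign of $\ba$ and preserves $T$, so $\la\ba\ra=0$ and
only even $m$ occur. We say that $B^{(m)}$ {\em exists} if $B_N^{(m)}$ has a
finite limit. For a fixed vector $\bfe$, let $c_{ij}$ be the joint cumulant of
$i$ copies of $\bfe\cdot S_N\ba$ and $j$ copies of $S_NT$, divided by
$N\la T\ra$. Then
\[
D_N:=B_N^{(2)}(\bfe)=\frac{c_{20}}2,\qquad
B_N^{(4)}(\bfe)=\frac{c_{40}+12D_N^2c_{02}-12D_Nc_{21}}{24}.
\]
This is the expression studied in~\cite{CD}, with each series of correlations
summed as a limit of normalized cumulants, as in~\cite{D}. We do not claim
absolute convergence of these series.

To see that every row of the table occurs, centre the scatterers
$x^\beta+y^\beta\le4^{-\beta}$ on the lattice generated by $(2,0)$ and $(1,1)$.
The segment from $(0,\frac14)$ to $(0,\frac74)$ is a closed parabolic orbit.
The zigzag through $(0,\frac14)$, $(1,\frac34)$, $(2,\frac14),\ldots$ is a
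drifting one. Choose one of them, or neither. Add small discs, away from the
chosen orbit, to close all corridors and to block all other segments between
flat points. The zigzag gives analytic strictly convex scatterers with finite
horizon and an infinite super-Burnett coefficient. So convexity alone, without
the positive curvature implicit in~\cite{CD}, is not enough.

\section{Proofs}

We assume (H1)--(H3) throughout. The constants $C,c>0$ and $\theta\in(0,1)$ may
change from line to line. The number $\eps>0$ is arbitrarily small, and
multiplicative constants may depend on it. We write $[\zeta^m]$ for a Taylor
coefficient.

When $\kappa<\infty$ we put $n=2\lceil\kappa\rceil$. We also put $\nu=4-2\kappa$
if there is a drifting orbit and $\nu=n/2-\kappa$ otherwise, and we set
$\Gamma_N=N^\nu$ if $\nu>0$ and $\Gamma_N=\log N$ if $\nu=0$.

\begin{theorem}\label{main}
{\rm(a)} $B^{(m)}$ exists for every even $m<2\kappa$.\\
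{\rm(b)} If $\kappa<\infty$, then $B^{(n)}$ does not exist. For some real
vector $\bfe$ and all large $N$ we have
$(-1)^{n/2}B_N^{(n)}(\bfe)\ge c\,\Gamma_N$.\\
{\rm(c)} If $\kappa=\infty$, then $s_N$ converges uniformly near the origin of
${\mathbb C}^2$, so the series (\ref{disp}) converges there.
\end{theorem}

We derive this from an estimate on cumulants. Put
\[
Z_N(\zeta,s)=\bigl\la\exp(\zeta\bfe\cdot S_N\ba-sS_NT)\bigr\ra,\qquad
P_N=N^{-1}\log Z_N,
\]
and give the monomial $\zeta^is^j$ the {\em weight} $i+2j$.

\begin{theorem}\label{cum}
{\rm(a)} If $\kappa<\infty$, each Taylor coefficient of $P_N$ of weight at most
$n-2$ converges, with error $O(N^{-c})$.\\
{\rm(b)} If $\kappa<\infty$, then for some real $\bfe$ and all large $N$,
\[
(-1)^{n/2}[\zeta^n]P_N(\zeta,D_N\zeta^2)\ge c\,\Gamma_N .
\]
{\rm(c)} If $\kappa=\infty$, then $P_N$ converges uniformly for $(\zeta\bfe,s)$
near the origin of ${\mathbb C}^3$.
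\end{theorem}

{\em Proof of Theorem~\ref{main}.} Substitute $s=\sum B_N^{(m)}(\bfe)\zeta^m$
in $P_N=0$ and use $\partial_sP_N(0,0)=-\la T\ra$. This gives
$\la T\ra D_N=[\zeta^2]P_N(\zeta,0)$. For $m\ge4$ it gives
$\la T\ra B_N^{(m)}(\bfe)$ as $[\zeta^m]P_N(\zeta,D_N\zeta^2)$ plus a polynomial
in the lower $B_N^{(j)}(\bfe)$ and the coefficients of $P_N$ of weight at most
$m-2$. For $\kappa<\infty$, parts (a) and (b) follow by induction. For
$\kappa=\infty$, parts (a) and (c) follow from Rouch\'e's theorem.
$\Box$\medskip

Theorem~\ref{cum} rests on the following description of the dynamics, a tower
in the sense of Young~\cite{Y}.

\begin{theorem}\label{tower}
The map $\Phi$ is mixing, and there is a set $Y\subset M$ of positive measure
with the following properties.

{\rm(i)} Up to a null set, the first return map to $Y$ is the shift on two-sided
paths in a graph with finitely many vertices and countably many edges. An edge
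$\omega$, called a cycle, fixes the scatterers hit until the next return. Let
two paths be at distance $\theta^j$ if they first differ at position $\pm j$.
The flight times within a cycle are uniformly Lipschitz. The conditional
probability $\pi(\omega|y)$ that a future $y$ is preceded by a compatible cycle
$\omega$ is at most $C\mu[\omega]$, and $\log\pi(\omega|\cdot)$ is uniformly
Lipschitz.

{\rm(ii)} Let $R$ be the number of flights in a cycle, let $A_*$ be the largest
displacement between two of its collisions, and put $\sigma=R+A_*^2$. Then
$\mu(R>x)=O(x^{-2-c})$, and $\mu(\sigma>x)=O(x^{-\kappa+\eps})$ if
$\kappa<\infty$. Without drifting orbits $A_*$ has an exponential tail. Without
parabolic orbits so does $R$.

{\rm(iii)} Let $\gamma$ be parabolic and $x$ large. The cycles with
$x\le R\le Cx$ that follow the itinerary of $\gamma$ for at least $R-x^{3/4}$
consecutive flights have total measure at least $cx^{-\alpha_\gamma}$.
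\end{theorem}

Here $[\omega]\subset Y$ is the set of points that start the cycle $\omega$.
The measure is not renormalized, so $\sum R\mu[\omega]=1$ by Kac's formula.
Theorem~\ref{tower} is proved in Section~\ref{s:geom}, after we have used it.

\subsection{Proof of Theorem~\ref{cum}}

We use operator renewal equations~\cite{S,Go} and truncate long excursions, as
Melbourne~\cite{Me} does for slowly mixing flows. For any stretch of
trajectory, let $A$ be the scalar product of its lattice displacement with
$\bfe$, let $t$ be its duration, and put $E=\exp(\zeta A-st)$.

\medskip\noindent{\em Step 1: the renewal equation.}
Flight times depend on the past as well as the future, so we use a space like
that of~\cite{GL}. Let $\cE$ consist of families $\rho=(\rho_y)$, Lipschitz in
the future $y$, of bounded functionals on the Lipschitz functions of the pasts
compatible with $y$. We use $\theta^{1/2}$ in place of $\theta$ in both metrics.
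Then multiplication by a Lipschitz function of the whole path is bounded on
$\cE$. The conditional measures of $\mu$ form an element $\mu_Y\in\cE$. Put
\[
\mass(\rho)=\int_Y\rho_y(1)\,d\mu,\qquad
(\cL_\omega\rho)_y(f)=\pi(\omega|y)\,\rho_{\omega y}\bigl(f(\,\cdot\,\omega)\bigr),
\]
so that $\|\cL_\omega\|\le C\mu[\omega]$, and let
$\cL\rho=\sum_\omega e^{-uR}\cL_\omega(E\rho)$.

Take $\zeta=s=0$ and ${\rm Re}\,u\ge0$. The map $\rho\mapsto(\rho_y(1))$
intertwines $\cL$ with the usual transfer operator of the one-sided shift,
twisted by $e^{-uR}$. On the kernel of this map $\cL$ has spectral radius less
than one, because appending cycles makes a function of the past exponentially
close to a constant. The one-sided shift is Gibbs--Markov and $\Phi$ is
mixing. Hence~\cite{AD,Go} the number $1$ is a simple isolated eigenvalue at
$u=0$, with right and left eigenvectors $\mu_Y$ and $\mass$, and $I-\cL$ is
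invertible for $u\notin2\pi i{\mathbb Z}$.

Call a cycle {\em involved} if it contains one of the flights $-1,0,\ldots,N$.
The first and last involved cycles are described by
\begin{align*}
V&=\sum_\omega\sum_{0\le j<R}e^{-uj}\cL_\omega(E_{{\rm last}\,j}\,\mu_Y),\\
U\rho&=\sum_\omega\sum_{0\le j<R}e^{-uj}\,
\mass\bigl(\cL_\omega(E_{{\rm first}\,j}\,\rho)\bigr),
\end{align*}
where the subscripts indicate which flights of $\omega$ enter $E$. Then $Z_N$ is
the coefficient of $e^{-uN}$ in $U(I-\cL)^{-1}V$, plus the contribution of
trajectories with only one involved cycle.

If $\kappa=\infty$, the latter contribution is exponentially small, and
$\cL,U,V$ are analytic for ${\rm Re}\,u>-c$ and small $(\zeta\bfe,s)$. For small
$c$ the only singularity modulo $2\pi i$ is a simple pole $u=p$. So
$Z_N=e^{Np+q}+O(e^{-cN})$, with $p,q$ analytic and zero at the origin. This
proves (c). From now on $\kappa<\infty$.

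\medskip\noindent{\em Step 2: short cycles.}
Fix a small $\eta>0$ and put $L=N^{1-\eta}$. A cycle is {\em short} if
$\sigma\le L$ and {\em long} otherwise. A subscript $L$ means that only short
cycles are kept. We work in the region
\begin{equation}\label{region}
|\zeta|^2\le\delta/L,\qquad |s|\le\delta/L,\qquad {\rm Re}\,u\ge-1/L,
\end{equation}
with $\delta$ small. There $e^{-uR}E$ has bounded Lipschitz norm on short
cycles.

Give $u$ weight $2$, and let $\cL_*$ be the sum of the terms of weight less than
$2\kappa$ in the formal Taylor series of $\cL$. For $|u|\le1/L$ each cycle, short
or long, contributes $O(\mu[\omega](\sigma/L)^{\kappa-\eps})$ to $\cL_L-\cL_*$.
Therefore
\begin{equation}\label{taylor}
\|\cL_L-\cL_*\|=O(L^{-\kappa+\eps}).
\end{equation}
The sums $U_L,V_L$ carry an extra factor $R\le\sigma$. In the same way they lie
within $O(L^{1-\kappa+\eps})$ of polynomials that do not depend on $L$.

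Let $\Lambda_L,\Lambda_*$ be the eigenvalues of $\cL_L,\cL_*$ near $1$. Kac's
formula and $\la\ba\ra=0$ give, for some real $D$,
\begin{equation}\label{eig}
\mu(Y)(\Lambda_*-1)=-u+\la T\ra(D\zeta^2-s)+\mbox{terms of weight at least }3 .
\end{equation}
Let $u=p(\zeta,s)$ be the analytic solution of $\Lambda_*=1$. As $\kappa>1$,
Rouch\'e's theorem gives a simple root $u=p_L$ of $\Lambda_L=1$ with
$|p_L|\le1/(2L)$. In (\ref{region}), $\cL_L$ and $\partial_u\cL_L$ are uniformly
close to their counterparts in Step~1. So $p_L$ is the only singularity of
$(I-\cL_L)^{-1}$ there, modulo $2\pi i$.

Since $\sum R^{2+c}\mu[\omega]<\infty$, the function $\cL_L$ is bounded in
$C^{2+c}$, and $U_L,V_L$ are bounded in $C^{1+c}$, with respect to $u$. Consider
$(I-\cL_L)^{-1}$, with or without $U_L$ on its left and $V_L$ on its right. Each
of these four functions is the sum of a pole term ${\rm Res}/(1-e^{p_L-u})$ and
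a function bounded in $C^c$. Integration along ${\rm Re}\,u=-1/L$ shows that its
coefficient of $e^{-um}$ is
\begin{equation}\label{block}
e^{mp_L}\,{\rm Res}+O\bigl((1+m)^{-c}e^{-m/L}\bigr).
\end{equation}
We call these coefficients {\em blocks} of length $m$. By (\ref{taylor}) and
(\ref{eig}), the residues of $(I-\cL_L)^{-1}V_L$ and $U_L(I-\cL_L)^{-1}$ are
$\mu_Y+O(L^{-c})$ and $\mass+O(L^{-c})$.

In particular, the part of $Z_N$ that involves no long cycle is
\begin{equation}\label{Z0}
\begin{gathered}
Z^{(0)}=e^{Np_L+q_L}+O(e^{-N^\eta}),\\
p_L=p+O(L^{-\kappa+\eps}),\qquad q_L=q+O(L^{1-\kappa+\eps}).
\end{gathered}
\end{equation}
Here $e^{q_L}$ is the scalar residue, and $q$ is analytic, independent of $L$
and zero at the origin. For the last bound we applied Cauchy's estimate in $u$
to (\ref{taylor}).

\medskip\noindent{\em Step 3: long cycles.}
Call Taylor coefficients in the variables $\sqrt N\zeta$ and $Ns$ {\em scaled}.
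By (\ref{block}) and Cauchy's estimate, blocks of length at most $N$ have
bounded scaled coefficients. Let $\sum'$ denote a sum over the involved long
cycles, with $A$ and $t$ measured on the part of the cycle within the flights
$0,\ldots,N-1$. Put
\[
b_j=\Bigl\la{\sum}'\,(1+|A|/\sqrt N)^j\Bigr\ra .
\]
A cycle can be involved in $N+R+1$ positions, each with measure $\mu[\omega]$. So
$b_0=O(NL^{-\kappa+\eps})$, which is $O(N^{-c})$ for small $\eta$.

The part $Z^{(k)}$ of $Z_N$ with exactly $k\ge1$ long cycles is a sum, over these
cycles and their positions, of products with at most $k+1$ blocks. A long cycle
gives a factor whose scaled coefficients of weight $j$ have norm
$O(\mu[\omega](1+|A|/\sqrt N)^j)$. H\"older's inequality gives
$b_{j_1}\cdots b_{j_k}\le b_0^{k-1}b_j$ when $j_1+\cdots+j_k\le j$. Hence the
scaled coefficients of $Z^{(k)}$ of weight $j\le n$ are at most
$C^kb_0^{k-1}b_j$. Using the same inequality in the series for the logarithm,
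we get
\begin{equation}\label{log}
\log Z_N=Np_L+q_L+Z^{(1)}/Z^{(0)}+O(b_0b_j+e^{-N^\eta})
\end{equation}
for scaled coefficients of weight $j$. The third term is $O(b_j)$.

Let $j\le n-2$, so that $j<2\kappa$. Cauchy's estimate in (\ref{region}) shows
that the unscaled coefficients of weight $j$ in $N(p_L-p)+q_L$ are $O(N^{1-c})$.
The remaining terms contribute $O(N^{j/2}b_j)$. Without drifting orbits, the
exponential tail of $A_*$ gives $b_j=O(NL^{-\kappa+\eps})$. With drifting orbits
we have $j\le2$, and
\[
Nb_2\le CNb_0+CN\sum_{\sigma>L}\sigma\mu[\omega]+CN^2\sum_{R>N}R\mu[\omega].
\]
In both cases $N^{j/2}b_j=O(N^{1-c})$ if $\eta$ is small. This proves (a), and
shows that $D_N=D+O(N^{-c})$.

\medskip\noindent{\em Step 4: the coefficient of order $n$.}
Put $s=D_N\zeta^2$ and $H=[\zeta^n]\exp(\zeta A-D_N\zeta^2t)$. The exponents $c$
below do not depend on $\eta$, and we choose $\eps\ll\eta\ll c$.

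First order perturbation theory and (\ref{taylor}), (\ref{eig}) give, in
(\ref{region}),
\[
p_L-p=\mass\bigl((\cL_L-\cL_*)\mu_Y\bigr)\big|_{u=p_L}+O(L^{-\kappa-c}).
\]
Our choice of $s$ makes $p_L=O(L^{-1-c})$, so by Cauchy's estimate we may put
$u=0$ on the right. Then $\cL_*$ has degree less than $n$ in $\zeta$, and
\[
[\zeta^n]p_L=\int_{\{\sigma\le L\}}H\,d\mu+O(1+L^{n/2-\kappa-c}).
\]
Also $[\zeta^n]q_L=O(L^{n/2+1-\kappa+\eps})=o(N^{1+\nu})$, because
$0\le n/2-\kappa\le\nu$.

For $|\zeta|^2\le c/N$ we have $Np_L=O(N^{-c})$ and $Z^{(0)}=1+O(N^{-c})$. In
$Z^{(1)}$, replace the block before the long cycle by $\mu_Y$ and the block
after it by $\mass$, whenever these blocks are present. The result is
$\la\sum'E\ra$. By (\ref{block}), a block of length $m$ is changed by
$O((1+m)^{-c})$, and these errors sum to $O(N^{1-c})$ over $m\le N$. Hence the
last two terms of (\ref{log}) contribute $\la\sum'H\ra$ to $[\zeta^n]\log Z_N$,
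with an error of order
\[
N^{-c}\Bigl(N^{n/2+1}L^{-\kappa+\eps}+\Bigl\la{\sum}'A^n\Bigr\ra
+N\sum_\omega\mu[\omega]\min(A_*,N)^n\Bigr).
\]
The last sum is $O(1)$ without drifting orbits and $O(N^{4-2\kappa+\eps})$ with
them. Altogether,
\begin{equation}\label{top}
\begin{split}
[\zeta^n]\log Z_N={}&N\int_{\{\sigma\le L\}}H\,d\mu+\Bigl\la{\sum}'H\Bigr\ra\\
&+O(N)+o(N^{1+\nu})+o\Bigl(\Bigl\la{\sum}'A^n\Bigr\ra\Bigr).
\end{split}
\end{equation}

Suppose there is a drifting orbit, so that $n=4$. Choose one with
$\alpha_\gamma=2\kappa$ and take $\bfe$ along its drift. We have
$H\ge A^4/48-Ct^2$, and the terms $t^2$ contribute $O(N)$ to (\ref{top}) since
$\sum R^2\mu[\omega]<\infty$. The cycles in Theorem~\ref{tower}(iii) have
$|A|\ge cx$. If $\nu=0$, let $x$ run through a geometric progression up to
$c\sqrt L$. These cycles are short and give
$\int_{\{\sigma\le L\}}A^4d\mu\ge c\log N$. If $\nu>0$, take $x=N$. These cycles
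are long and have $|A|\ge cN$ in at least $N/2$ positions, so
$\la\sum'A^4\ra\ge cN^{5-2\kappa}$. This proves (b) in the drifting case.

Suppose all parabolic orbits are closed, and let $\bfe$ be a primitive vector of
the dual lattice. We claim that $D>0$. Since $\kappa>2$, the estimates of Step~3
give $\la(\bfe\cdot S_N\ba)^2\ra=2N\la T\ra D+O(1)$. If $D=0$, it follows that
$\bfe\cdot\ba=\chi\circ\Phi-\chi$ for some $\chi\in L^2$. Let ${\bf l}$ label the
cell of the particle. Then $\exp(i\pi(\bfe\cdot{\bf l}-\chi))$ is a nonconstant
invariant function for the same gas on a doubled torus. This contradicts
Theorem~\ref{tower} for that torus.

Hence $(-1)^{n/2}H\ge ct^{n/2}-CA^n$, and now the terms $A^n$ contribute $O(N)$.
Choose $\gamma$ with $\alpha_\gamma=\kappa$. The same two families of cycles
give $\int_{\{\sigma\le L\}}t^{n/2}d\mu\ge c\log N$ if $\nu=0$, and
$\la\sum't^{n/2}\ra\ge cN^{1+\nu}$ if $\nu>0$. $\Box$

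\subsection{Proof of Theorem~\ref{tower}}\label{s:geom}

Near a tangential collision at a flat point the ratio $K/\cos\vartheta$ takes
every positive value, so the usual homogeneity strips do not control
distortion. We use densities of bounded variation instead, in the manner of
Lasota and Yorke~\cite{LY}. The set $Y$ will be a Pesin block. The use of
exponential return times to such a block is in the spirit of~\cite{BCS}.

\medskip\noindent{\em Trajectories with the same itinerary.}
The itinerary of a trajectory is its sequence of scatterers in the plane, up to
a common lattice translation. Take two trajectories with the same itinerary.
Let $q_j$ denote collision points, $v_j$ outgoing velocities, and $\Delta$ the
difference between the trajectories. The product $\Delta q\cdot\Delta v$ is a
finite version of the usual monotone form of billiard theory. By convexity it
does not decrease at a collision. In a pair of flights of lengths $T_j,T_j'$ it
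increases by $(T_j+T_j')|\Delta v_j|^2/2$. Thus
\begin{equation}\label{conv}
T_{\min}\sum_{i\le j<l}|\Delta v_j|^2\le
\Delta q_l\cdot\Delta v_{l-1}-\Delta q_i\cdot\Delta v_i .
\end{equation}
Positions are controlled by velocities:
\begin{equation}\label{pos}
|\Delta q_j|\le C\max_{|i-j|\le C}|\Delta v_i|^{c},
\end{equation}
and the exponent can be taken to be $1$ where $K(q_j)$ is bounded below.

Indeed, the tangent at $q_j$ bisects $v_{j-1}$ and $v_j$. So the two normals are
equal or opposite up to $O(|\Delta v_{j-1}|+|\Delta v_j|)$. When the velocities
are close, opposite normals require nearly tangential collisions on opposite
sides of the scatterer. But by (H2), one of any $C$ consecutive collisions has
$\cos\vartheta\ge c$. The trajectories are close there, and they stay close for
a bounded time because the flow is continuous. So the normals are close, and
(H1) gives (\ref{pos}).

The sum in (\ref{conv}) is bounded. If the itineraries agree for $|j|\le m$, we
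can therefore choose $i<-m/2$ and $l>m/2$ for which the right side is
$O(m^{-1/2})$. By (\ref{pos}), the distance at time $0$ tends to zero uniformly
as $m\to\infty$.

Fix a large $m_0$. Call a point of $M$ {\em trapped} if its itinerary for
$|j|\le m_0$ is that of a point on a parabolic orbit. By (H3) the trapped points
form a small neighbourhood of these orbits, on which $\Phi$ is smooth. Let $X$
be its complement and $F=\Phi^\ell$ the first return map to $X$. A step of $F$
with $\ell>1$ follows a single parabolic orbit and is called a {\em passage}.
The {\em symbol} of $z\in X$ is its itinerary up to $Fz$.

There are $K_0>0$ and $m_1\ge m_0$ such that each $z\in X$ has a collision with
$K\ge K_0$ among its previous $m_1$ collisions, and another among its next
$m_1$. Otherwise a limit would be a half-trajectory with all its transversal
collisions at flat points. It would be periodic, hence parabolic, and the
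approximating points would be trapped.

\begin{lemma}\label{close}
If $F^jz$ and $F^jz'$ have the same symbols for $|j|\le k$, then
${\rm dist}(\Phi^iz,\Phi^iz')\le C\theta^k$ for $0\le i\le\ell(z)$.
\end{lemma}

{\em Proof.} Let $e_j$ be the sum of $|\Delta v|^2$ over the steps $-j,\ldots,j$
of $F$. Apply (\ref{conv}) between two collisions with $K\ge K_0$ that lie a
bounded number of steps outside this range. Then (\ref{pos}) gives
$e_j\le C(e_{j+C}-e_j)$. Since $e_k\le C$, iteration gives $e_j=O(\theta^k)$ for
bounded $j$. Apply (\ref{pos}) once more. $\Box$

\medskip\noindent{\em Wave fronts.}
A {\em $u$-curve} is a smooth curve in $M$ with
$d\vartheta/dr=K+\cB\cos\vartheta$ and $0\le\cB\le1/T_{\min}$. Here $\cB$ is the
curvature of the incoming wave front. We measure length by
$\int\cos\vartheta\,|dr|$. Since $d\vartheta/dr\ge K$, a $u$-curve has bounded
length, and a short one has small diameter. The singular set of $\Phi$ is a
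finite union of decreasing curves, so $\Phi$ maps a $u$-curve to a bounded
number of $u$-curves. It stretches length by $1/g$ and produces the curvature
$\cB_1$, where~\cite{CM}
\begin{equation}\label{front}
Q=\frac{2K}{\cos\vartheta},\qquad g=\frac1{1+T(\cB+Q)},\qquad
\cB_1=(\cB+Q)g=\frac{1-g}T .
\end{equation}
Consequently
\begin{equation}\label{dB}
d\cB_1=g^2(d\cB+dQ)-\cB_1^2\,dT .
\end{equation}
A subscript $j$ will refer to the $j$-th image. The exponents in the next lemma
were found in~\cite{CZ} for a symmetric orbit of period two.

\begin{lemma}\label{pass}
Consider a passage of length $\ell$ along $\gamma$, and put
$\alpha=\alpha_\gamma$ and $n_j=\min(j,\ell-j)$. For any $u$-curve through its
starting point and $0<j<\ell$,
\[
Q_j\le Cn_j^{-2},\qquad \cB_j\le Cn_j^{-1},\qquad
\prod_{0<i<\ell}g_i\le C\ell^{-\alpha-1+\eps}.
\]
The points of $X$ that start such a passage with $\ell\ge x$ have measure
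$\asymp x^{-\alpha}$.
\end{lemma}

{\em Proof.} Unfold $\gamma$ into a straight line by reflecting in the tangents
at its collisions. Let $x$ and $v$ be the offset and slope of a nearby
trajectory, and put $\beta=\beta_\gamma$. To leading order, a flat point of order
$\beta'$ increases the slope by a positive multiple of the offset to the power
$\beta'-1$. So the return map over two periods is
\begin{align*}
x'&=x+k_1v+O\bigl((|x|+|v|)^{\beta-1}\bigr),\\
v'&=v+k_2x^{\beta-1}+O\bigl(|x|^\beta+|v|(|x|+|v|)^{\beta-2}\bigr),
\end{align*}
with $k_1,k_2>0$ and smooth remainders. Put $x=h^{\alpha/2-1}\bar x$ and
$v=h^{\alpha/2}\bar v$, and let one iteration take time $h$. As $h\to0$ the
iterates converge, in $C^1$ on compact sets, to the flow
\begin{equation}\label{ode}
\dot{\bar x}=k_1\bar v,\qquad \dot{\bar v}=k_2\bar x^{\beta-1}.
\end{equation}

Call $|x|^{2/(\alpha-2)}+|v|^{2/\alpha}$ the size of a point. It scales like $h$.
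Along nonzero solutions of (\ref{ode}), $\bar x\bar v$ strictly increases. A
solution of size $1$ with $\bar x\bar v\ge0$ reaches size $2$ in bounded time.
Summing over successive doublings, a point of size $h$ with $xv\ge0$ leaves the
trapped set within $C/h$ steps. If $xv\le0$ it does so backwards in time.
Conversely, doubling the size takes at least $c/h$ steps in either direction.
So the size at step $j$ is $\asymp1/n_j$.

This gives the bound on $Q_j$. For $\cB_j$, consider the preceding $n_j/2$ steps.
By (\ref{front}), $1/\cB$ increases there by at least $T_{\min}/2$ per step as
long as $\cB\ge C/n_j$, and $\cB$ never increases by more than $Q$. The bound on
$\cB_j$ follows.

The points of size at most $h$ have measure $\asymp h^{\alpha-1}$. So for
passages along $\gamma$ we have $\sum_{i\ge m}\mu(\ell\ge i)\asymp m^{1-\alpha}$.
The last assertion of the lemma follows by monotonicity.

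Finally, take any sequence of passages and steps with $j\to\infty$ and
$\ell/j\to\infty$, and rescale with $h=1/j$. A subsequence converges to a
solution of (\ref{ode}) on $t>0$ of size $\asymp1/t$. It has zero energy and
blows up at $t=0$, so $\bar x={\rm const}\cdot t^{1-\alpha/2}$. Its variational
equation has the form $\ddot y={\rm const}\cdot t^{-2}y$. One solution is
$\dot{\bar x}\propto t^{-\alpha/2}$, so another is $t^{\alpha/2+1}$. A dispersing
front has $y\dot y\ge0$ for all $t>0$, which forces $y\propto t^{\alpha/2+1}$.
Hence the stretching between steps $j$ and $2j$ tends to $2^{\alpha/2+1}$.

At the other end of the passage the limit is defined on $t<0$, and $y\dot y\ge0$
forces $y\propto|t|^{-\alpha/2}$. The stretching between steps $\ell-2j$ and
$\ell-j$ tends to $2^{\alpha/2}$. Multiplying over dyadic $j$ bounds the product
of the $g_i$. $\Box$\medskip

Call a $u$-curve $W\subset X$ {\em admissible} if it is a smooth image of a
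$u$-curve under $\Phi^{m_1}$ and the total variation of $\cB$ on it is at most a
large constant $C_0$. A recent collision with $K\ge K_0$ gives $\cB\ge c$ on $W$.
So $g\le\lambda$ on $W$ for a constant $\lambda<1$. A {\em branch} of $F^k$ is a
maximal interval of $W$ on which the itinerary is constant until $m_0$
collisions after the $k$-th return. On a branch, let $G$ be the product of the
$g_j$ up to that return.

\begin{lemma}\label{branch}
Let $W$ be admissible. There are at most $C$ branches of $F$ with a given
$\ell$, and their images are admissible. On each of them
\[
\sup G\le w(\ell):=\min(\lambda,C\ell^{-\alpha_\gamma-1+\eps}),\qquad
\Var G\le C\ell\,w(\ell),
\]
where $\gamma$ is the orbit followed, and $w(1)=\lambda$. The points of $W$ that
start a passage along $\gamma$ with $\ell\ge x$ form at most $C$ intervals, of
total length $O(x^{-\alpha_\gamma+\eps})$.
\end{lemma}

{\em Proof.} We first show that $\int g^2|dQ|\le C$ on every $u$-curve. Put
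$f=1/(1+Q)\in[0,1]$. Then $g^2|dQ|\le C|df|$ and
\[
df=\frac{2K\,d\cos\vartheta}{(\cos\vartheta+2K)^2}
-\frac{2\cos\vartheta\,dK}{(\cos\vartheta+2K)^2}.
\]
The first term is $O(|dr|)$, since $|d\vartheta|\le C(K+\cos\vartheta)|dr|$. The
second is $O(|dr|)$ away from flat points. On each side of a flat point it has
constant sign, by (H1), and equals $df+O(|dr|)$. So the integral of its modulus
is bounded.

Also $\Var T\le C$ on a smooth piece, since $|dT|\le|dr|+|dr_1|$. Thus
(\ref{dB}) gives $\Var\cB_1\le\lambda^2C_0+C$. Within a passage
$\Var Q_j\le C\sup Q_j$, so by Lemma~\ref{pass} each further step adds
$O(n_j^{-2})$. Hence $\Var\cB_j\le\lambda^2C_0+C\le C_0$ for $1\le j\le\ell$, and
$\Var g_j\le C$ by (\ref{front}). Since $g_j\ge c$ for $0<j<\ell$, the bounds on
$G$ follow from Lemma~\ref{pass}.

Apart from its first and last $C$ collisions, a passage stays in small
coordinate rectangles of trapped points. A monotone curve meets a rectangle in
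an interval. So the number of pieces can grow only in a bounded number of
steps, which proves both counts. A branch has length $O(w(\ell))$. Points that
never return occupy zero length, because the stretching is unbounded. $\Box$
\medskip

The next bound is Bunimovich's when the curvature is positive; see~\cite{C01}.

\begin{lemma}\label{complex}
For every $l$ there is $\delta>0$ such that $\Phi^l$ cuts any $u$-curve shorter
than $\delta$ into at most $Cl$ pieces, with $C$ independent of $l$. The set of
points whose trajectory has two tangencies is countable.
\end{lemma}

{\em Proof.} Take two nearby trajectories that start and end with a tangency
and have the same itinerary. At either end the chord $\Delta q$ has a direction
between the two velocities, so
$|\Delta q\cdot\Delta v|\le C|\Delta q||\Delta v|^2$. As $|\Delta q|$ is small,
(\ref{conv}) forces all $\Delta v_j$ to vanish, and the trajectories coincide.
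So doubly tangent trajectories with a given itinerary are isolated.

Now follow a point $z$ for time $(l+1)T_{\max}$. It has $k\le Cl$ tangencies.
Nearby trajectories have the same transversal collisions, and at each tangency
they either hit or miss. On a small disc transversal to the flow, these two
alternatives are separated by a simple arc through $z$. By the first paragraph,
the $k$ arcs meet near $z$ only at $z$. They form at most $\max(2k,1)$ sectors,
each with one itinerary.

Along a dispersing front, the signed distance from the ray to a given side of a
scatterer ahead is monotone. By induction, each itinerary occupies an interval
of a $u$-curve near $z$. Compactness of $M$ gives $\delta$. $\Box$\medskip

A {\em family} $\cG$ is a measure presented as a mixture of densities $\rho$ on
admissible curves. Let $|\cG|$ be its mass. Let $\Var\cG$ be the integral, over
the mixture, of the variation of $\rho$ extended by zero beyond the endpoints.

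\begin{lemma}\label{growth}
The images of a family can be presented so that
\[
\Var F^j\cG\le C\theta^j\,\Var\cG+C|\cG| .
\]
The restriction of $\mu$ to $X$ is a family of finite variation.
\end{lemma}

{\em Proof.} On a branch of $F^k$ the image density is $\rho G$. Its variation is
at most $\|G\|\Var\rho$, where $\|G\|$ is the variation of $G$ extended by zero.
Let $\ell_1,\ldots,\ell_k$ be the return times and $l$ their sum. One of them is
at least $l/k$, so Lemma~\ref{branch} gives
\[
\|G\|\le Cl\prod_iw(\ell_i)\le Ck^3\lambda^kl^{-2}.
\]
Given $l_0$, Lemma~\ref{complex} shows that a short enough curve has $O(2^i)$
branches with $2^i\le l<2^{i+1}$, for each $2^i\le l_0$. The branches with
$l\le l_0$ thus contribute at most $Ck^3\lambda^k$ to $\sum\|G\|$. Fix $k$ so that
this is at most $1/4$. There are at most $C^k$ branches with given return
times, and $\sum\ell w(\ell)<\infty$. So the other branches contribute at most
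$1/4$ if $l_0$ is large.

Hence $\sum\|G\|\le1/2$ on curves of length at most some $\delta$. Cut any curve
at points spaced $\delta$ apart. Averaging over the position of the first cut
shows that this can be done while adding at most $2\delta^{-1}\int\rho$ to the
variation. Therefore $\Var F^k\cG\le\frac12\Var\cG+C|\cG|$. Together with
$\Var F\cG\le C\Var\cG$, this proves the inequality.

The measure $\mu$ is a mixture of constant densities on parallel beams
($\cB=0$). Apply $\Phi^{m_1}$ and restrict to $X$. Each beam gives a bounded
number of pieces. On these, $\cB$ and the density have bounded variation, by
(\ref{dB}) and the first part of the proof of Lemma~\ref{branch}. $\Box$

\begin{lemma}\label{erg}
All powers of $\Phi$ are ergodic.
\end{lemma}

{\em Proof.} We use the local ergodic theorem in the form
of~\cite[Theorem 1]{CS}, which allows isolated zeros of the curvature. It says
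that a point has a neighbourhood in one ergodic component if its trajectory has
at most one singularity and every branch of it hits a point with $K>0$. The
proof joins points by chains of stable and unstable manifolds~\cite{KSS}, so it
applies to each power of $\Phi$. The excluded points are parabolic or doubly
tangent. They form a countable set, which does not disconnect a component of
$M$.

So an eigenfunction whose eigenvalue $\xi$ is a root of unity is constant on
each scatterer. Its modulus is constant because the table is connected. Near a
simple tangency there are open sets of trajectories joining the same two
scatterers in one flight and in two. Hence $\xi=\xi^2$, so $\xi=1$ and the
function is constant. $\Box$

\medskip\noindent{\em The set $Y$ and its return times.}
For $z\in X$, let $d(z)$ be the least of $1/\ell(z)$, the values of
$\cos\vartheta$ at both ends of the first flight, and the distance from that
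flight to the other scatterers. Later flights of a passage are uniformly far
from tangency. The signed distance used in Lemma~\ref{complex} changes at least
as fast as length. By this and Lemma~\ref{branch}, the set $\{d<x\}$ is covered
on any admissible curve by $C$ intervals of length $O(x)$.

Fix a small $\eps_0>0$. Define the {\em depth} $k(z)$ as the least $k$ such that
$d\ge e^{-\eps_0k}$ at every point that has the same symbols as $z$ at times
$|j|\le k$. Whether $k(z)\le k$ depends only on these symbols. By
Lemma~\ref{close}, $k(z)\ge k$ implies $d(z)\le Ce^{-\eps_0k}$. For a large $k_0$
put
\[
Y=\{z\in X:\ k(F^jz)\le k_0+|j|\ \mbox{ for all }j\in{\mathbb Z}\}.
\]

Restrict a family $\cG$ to the intervals that cover $\{k(z)\ge k\}$. The result
has variation at most $C\Var\cG$ and mass at most $Ce^{-\eps_0k}\Var\cG$. By
Lemma~\ref{growth}, after $k$ or more steps its variation is at most
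$Ce^{-ck}\Var\cG$. So if the intervals $[j_i-k_i,j_i+k_i]$ are disjoint,
\begin{equation}\label{prod}
\mu\bigl\{z\in X:\ k(F^{j_i}z)=k_i\mbox{ for all }i\bigr\}\le\prod_iCe^{-ck_i},
\end{equation}
with constants independent of $k_0$.

If $F^iz\notin Y$ for $0\le i\le m$, then $[0,m]$ is covered by the intervals
$[j-k,j+k]$ with $k=k(F^jz)>k_0$. Outside a set of measure $O(e^{-cm})$, those
that meet $[0,m]$ all have $k\le m$. We can then select disjoint ones, centred in
$[-m,2m]$, with $\sum k_i\ge m/6$. The sum of (\ref{prod}) over all such
selections is at most
\[
e^{-cm/12}\Bigl(1+\sum_{k>k_0}Ce^{-ck/2}\Bigr)^{3m+1}.
\]
This decays exponentially if $k_0$ is large. So $\mu(Y)>0$, and the number $J$
of steps of $F$ between visits to $Y$ has an exponential tail.

\medskip\noindent{\em Proof of (i).}
The symbols at times $|j|\le k_0$ divide $Y$ into finitely many parts. Those of
positive measure are the vertices. For $z\in Y$ we have
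\begin{equation}\label{slow}
d(F^jz)\ge e^{-\eps_0(k_0+|j|)}.
\end{equation}
Push a $u$-curve through $F^{-m}z$ forward to $z$. An arc of length
$ce^{-C\eps_0k_0}$ around $z$ shrinks like $\lambda^j$ when pulled back $j$ steps.
By (\ref{slow}) it is never cut if $\eps_0$ is small. Letting $m\to\infty$ gives
an unstable curve of this length, whose points share the past itinerary of $z$.
Its slope lies between $ce^{-\eps_0k_0}$ and $C$. Time reversal gives a stable
curve with the corresponding negative slope.

Two points $z,z'$ of one vertex are within $C\theta^{k_0}$ of each other. For
small $\eps_0$ and large $k_0$, the unstable curve of $z$ therefore meets the
stable curve of $z'$. The intersection has the past symbols of $z$ and the
future symbols of $z'$. It lies in $Y$, because the conditions with $j\ge0$
involve only symbols at times $\ge-k_0$, and those with $j\le0$ only symbols at
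times $\le k_0$. So each vertex is the product of its pasts and its futures.

Replacing the future in this way does not alter earlier visits to $Y$. Indeed,
the depths at times $j\le0$ are unchanged, and for $i\le0\le j$ the condition
$k(F^jz)\le k_0+j-i$ holds automatically. Likewise, replacing the past does not
alter later visits. Define a cycle as the word of symbols between consecutive
visits, extended by $k_0$ symbols at each end. Cycles can then be joined freely
at common vertices. With Lemma~\ref{close}, this gives the Markov shift and the
Lipschitz property of flight times.

For two points with the same symbol and $d\ge x$, (\ref{front}) and (\ref{dB})
show that one step of $F$ replaces $|\Delta\cB|$ by at most
$\lambda^2|\Delta\cB|+Cx^{-C}{\rm dist}$, where dist is their largest distance
during the step. They also give
$|\Delta\log G|\le Cx^{-C}(|\Delta\cB|+{\rm dist})$. Combine this with
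(\ref{slow}) and Lemma~\ref{close}. For small $\eps_0$ we get
\[
|\log G(F^jz)-\log G(F^jz')|\le C\theta^{|j|}
\]
for $z,z'$ in one vertex, on a common stable curve if $j\ge0$ and on a common
unstable curve if $j\le0$.

These are the standard distortion bounds. With them, the absolute continuity
theorem~\cite{KS} shows that stable holonomy between $u$-curves has as its
Jacobian the infinite product of the ratios of $G$. As in~\cite[Section 3]{Y},
the shift on futures then has a uniformly log-Lipschitz Jacobian with respect
to length on reference unstable curves. It has finitely many images, so it is
Gibbs--Markov. The projection of $\mu$ is absolutely continuous, invariant and,
by Lemma~\ref{erg}, ergodic. Its density is therefore Lipschitz and bounded
away from zero~\cite{AD}. This gives the bounds on $\pi(\omega|y)$. A tower over
such a shift is mixing when all its powers are ergodic, so $\Phi$ is mixing.

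\medskip\noindent{\em Proof of (ii).}
A cycle has $J$ steps, so $R$ is at most $J$ times its longest step. The
displacement within a passage along a closed orbit is bounded. So $A_*$ is at
most $CJ$ times one plus the length of the longest drifting passage. Now use the
exponential tail of $J$ and the last assertion of Lemma~\ref{pass}.

\medskip\noindent{\em Proof of (iii).}
Restrict $\mu$ to the points of $X$ that start a passage along $\gamma$ with
$\ell\ge x$. By Lemma~\ref{branch}, the image of this family under $F$ has
variation and mass $O(x^{1-\alpha_\gamma+\eps})$. By Lemmas~\ref{branch}
and~\ref{growth}, the points that also start a passage along $\gamma'$ with
$\ell\ge x'$ after $j\ge1$ steps have measure
\begin{equation}\label{two}
O\bigl(x^{1-\alpha_\gamma+\eps}\,(x')^{-\alpha_{\gamma'}+\eps}\bigr),
\end{equation}
uniformly in $j$.

The passages along $\gamma$ with $x\le\ell\le Cx$ have measure at least
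$cx^{-\alpha_\gamma}$. Discard those in cycles with $J>C\log x$. Discard also
those within $C\log x$ steps of another passage longer than $x^{2/3}$. Apply
(\ref{two}) with the two passages in either order. As every $\alpha_{\gamma'}$
exceeds $2$, the discarded measure is $o(x^{-\alpha_\gamma})$. The remaining
passages lie in distinct cycles, each with at most $Cx^{2/3}\log x$ other
flights. This completes the proof of Theorem~\ref{tower}, and with it the
proofs of Theorems~\ref{cum} and~\ref{main}. $\Box$

\end{document}
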